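\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\kk{\mathfrak{k}}
\def\one{\mathbf{1}}
\def\rm h{\mathrm{h}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{h}
\newcommand{\step}[1]{\medskip\indent{\ttfamily #1 step.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Families of twisted Thue equations]{Families of Thue equations twisted by units: sharp effective bounds, uniform in the number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D59; Secondary 11D61, 11D75, 11J97}

\begin{abstract}
Let $F$ be an irreducible binary form of degree $d\ge3$. Let $N$ be the product of the primes which ramify in its root field or divide one of its two extreme coefficients. From the recent effective Vojta inequality we deduce that
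$\max\{|x|,|y|\}^{d-2}\le N^{\kappa}|F(x,y)|^{1+\eta}$ for all nonzero integers $x,y$, where $\kappa$ is computable from $d$ and $\eta$ alone. The Mahler measure of $F$ obeys a similar bound. Twisting by a unit does not increase $N$, so this contains a conjecture of Levesque and Waldschmidt, with optimal exponents and uniformly in the field. We also prove two bounds in terms of radicals. One has an absolute exponent. The other shows that the exponent $d-2$, which the $abc$ inequality gives for a single form, becomes $d-4$ in twisted families, and that the number $4$ cannot be lowered.

\medskip\noindent
{\scshape R\'esum\'e.} \`A l'aide de l'in\'egalit\'e de Vojta effective, nous majorons les solutions des \'equations de Thue et de Thue--Mahler tordues par des unit\'es, avec des exposants optimaux et uniform\'ement en le corps de nombres.
\end{abstract}

\maketitle

\textbf{Key words:} Thue equations, binary forms, units, effective bounds, radicals.

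\section{The main result}

Fix an algebraic number $\alpha$ of degree $d\ge3$ and put $K=\Q(\alpha)$. For a unit $\varepsilon$ of $K$, we write $F_\varepsilon\in\Z[X,Y]$ for the homogenized minimal polynomial of $\alpha\varepsilon$ over $\Z$. The absolute logarithmic height is denoted by $\hgt$. Levesque and Waldschmidt proposed the following statement \cite[Conjecture 1]{LW2}.

\begin{conjecture}\label{conj}
One can compute from $\alpha$ a constant $\kappa_1$ such that
$$\max\{|x|,|y|,e^{\hgt(\alpha\varepsilon)}\}\le m^{\kappa_1}$$
whenever $m\ge2$, the integers $x,y$ are nonzero, $\alpha\varepsilon$ has degree at least $3$, and $|F_\varepsilon(x,y)|\le m$.
\end{conjecture}

They obtained the finiteness of the set of solutions from the subspace theorem \cite{LW1}, and several cases of the conjecture from linear forms in logarithms. These cases are the fields with at most one real embedding \cite{LW3}, the units with two large and two small conjugates \cite{LW2}, and the powers $\epsilon^a$ of one totally real unit $\epsilon$ \cite[Th\'eor\`eme 1.2]{LW4}. In \cite{LW5} they allowed any unit $\epsilon$ of infinite order. The bound for $|a|$ given there is polynomial in the regulator of $K$ and in the Mahler measure of $\epsilon$.

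We show that neither the group of units nor the field needs to be fixed. Consider any form, irreducible in $\Z[X,Y]$,
$$F(X,Y)=a_0X^d+\dots+a_dY^d=a_0\prod_{i=1}^d(X-u_iY).$$
Let $\rad(n)$ be the product of the primes dividing $n$, and put
$$N(F)=\rad\bigl(a_0a_d\disc\Q(u_1)\bigr)\ge2,$$
$$M(F)=|a_0|\prod_{i=1}^d\max\{1,|u_i|\},\qquad \mu(F)=\frac{M(F)}{\max\{|a_0|,|a_d|\}}.$$
Throughout, $\eta$ denotes a positive rational number.

\begin{theorem}\label{main}
There is a constant $\kappa_2$, effectively computable from $d\ge3$ and $\eta$, such that every irreducible form $F$ of degree $d$ and all nonzero integers $x,y$ satisfy
$$\max\{|x|^{d-2},\,|y|^{d-2},\,\mu(F)\}\le N(F)^{\kappa_2}\,|F(x,y)|^{1+\eta}.$$
If $F(X,1)$ has no real root, $d-2$ may be replaced by $d$.
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds. More precisely, there is a constant $\kappa_3$, effectively computable from $d$ and $\eta$, with the following property. If $\alpha\varepsilon$ has degree $d'\ge3$, $xy\ne0$ and $|F_\varepsilon(x,y)|\le m$, then
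$$\max\{|x|^{d'-2},\,|y|^{d'-2},\,e^{d'\hgt(\alpha\varepsilon)}\}\le M(F_1)\,N(F_1)^{\kappa_3}\,m^{1+\eta}.$$
\end{corollary}

Indeed, $\alpha$ and $\alpha\varepsilon$ generate the same fractional ideal. Hence the extreme coefficients of $F_1$ are, up to sign, the $(d/d')$-th powers of those of $F_\varepsilon$, and $N(F_\varepsilon)$ divides $N(F_1)$. So Theorem \ref{main}, applied to $F_\varepsilon$, gives the corollary. In the setting of \cite{LW4,LW5}, where $\varepsilon=\epsilon^a$ and $d'=d$, we obtain
$$d\,|a|\hgt(\epsilon)\le(1+\eta)\log m+\kappa_3\log N(F_1)+2\log M(F_1).$$

Our second theorem takes the factorization of $F(x,y)$ into account. Let $x,y$ be nonzero and coprime, and put $H=\exp\bigl(d\hgt(yu_1/x)\bigr)$. This is the Mahler measure of the primitive part of $F(xX,yY)$. The content of that form divides $a_0a_d$, so
\begin{equation}\label{H}
|a_0a_d|\,H\ge\max\{|x|^d,\,|y|^d,\,M(F)\}.
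\end{equation}
Let $\mathcal R$ be the product of the norms of the prime ideals of $\Q(u_1)$ which divide $x-u_1y$ and do not divide $N(F)$, each counted once. For a finite set $S$ of primes, let $N_S$ be their product, and let $[n]_S$ be the largest divisor of $n$ prime to $N_S$.

\begin{theorem}\label{second}
There are effectively computable constants $\kappa_4=\kappa_4(d,\eta)$ and $\kappa_5=\kappa_5(d)$ such that the following hold for every irreducible form $F$ of degree $d\ge3$ and all nonzero coprime integers $x,y$.

\textup{(a)} If $S$ contains the prime factors of $N(F)$, then
$$H^{1-2/d}\le\min\Bigl\{\frac H{[xy]_S},\,H^{(d-2)/(d-1)}\Bigr\}\le N_S^{\kappa_4}\,[F(x,y)]_S^{1+\eta}.$$

\textup{(b)} $H\le N(F)^{\kappa_4}\bigl(\mathcal R\cdot\rad(xy)^2\bigr)^{1+\eta}$.

\smallskip
\textup{(c)} $H^{1/d}\le\kappa_5\rad\bigl(N(F)F(x,y)\bigr)^{17}$.
\end{theorem}

Part (a) covers Thue--Mahler equations twisted by $S$-units. For a fixed form, Elkies \cite{El} and Langevin \cite{La} deduced from the $abc$ inequality that (b) holds with $\rad(xy)$ in place of its square, so that $\mathcal R\gg\max\{|x|,|y|\}^{d-2-\eta}$. This is false in a twisted family. Part (b) gives the exponent $d-4-\eta$ there, and both the square and the number $4$ are best possible.

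Section \ref{S:elem} contains two elementary lemmas and \S\ref{S:tools} the diophantine tools. The theorems are proved in \S\ref{S:proof}. The examples which show that the exponents are sharp are in \S\ref{S:ex}.

Both theorems depend on the effective Vojta inequality, Theorem \ref{vojta} below. It is proved in the recent preprint \cite{OA}, which comes with a formalization in Lean, and we use it as a black box. Unlike those of \cite{LW5}, our constants come from an algorithm and not from a formula. We do not claim that the exponent $17$ is optimal.

Several devices are borrowed. Lemma \ref{deriv} is a version of the Jacobian inequality of \cite{OA}, which Baccetti \cite{Ba} and He and Jian \cite{HJ} used to bound cancellation in power sums. The descent on exceptional sets appears in \cite{Kr}. Lemma \ref{unit} follows Brownawell and Masser \cite{BM}, and the identity with six terms is the one used in \cite{LW2,LW4}. The use of many monomials in the sixth step, and the gcd estimate in the seventh, go back to Corvaja and Zannier \cite{CZ1,CZ2} and to Levin \cite{Le}. The main new points are the quadric in the fifth step, the comparison of leading terms in the seventh, and Proposition \ref{crit}.

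\section{Two elementary lemmas}\label{S:elem}

In the first lemma, $E$ is a field of characteristic $0$ with commuting derivations $\partial_1,\dots,\partial_r$, and $\kk$ is their common kernel. An \emph{operator of order $m$} is a product of $m$ of these derivations.

\begin{lemma}\label{wronsk}
\textup{(a)} If a subspace $U$ of $E^n$ is stable under the $\partial_j$, its orthogonal $U^\perp$ has a basis in $\kk^n$.

\textup{(b)} Let $f_1,\dots,f_n\in E$ be linearly independent over $\kk$. There are operators $\Delta_1,\dots,\Delta_n$ such that the function $W(b)=\det(\Delta_kb_l)$ on $E^n$ satisfies $W(f)\ne0$ and $W(zb)=z^nW(b)$ for all $z\in E$ and $b\in E^n$.
\end{lemma}

\begin{proof}
(a) The space $U^\perp$ is also stable. A derivative of a vector of its reduced echelon basis lies in $U^\perp$ and has zero pivot coordinates, so it vanishes.

(b) By (a), the vectors $\Delta f$ span $E^n$. Arrange the operators in graded lexicographic order, and keep those for which $\Delta f$ is not a combination of the preceding vectors. Exactly $n$ are kept. If $\Delta$ is discarded, differentiation shows that $\partial_j\Delta$ is discarded too. Thus every factor of a kept operator is kept, and Leibniz's rule gives $W(zb)=z^nW(b)$.
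\end{proof}

\begin{lemma}\label{eikonal}
Let $\kk$ be a finitely generated extension of $\Q$, let $t_1,\dots,t_r$ be indeterminates, and let $z\ne0$ be algebraic over $\kk(t_1,\dots,t_r)$. Put $\partial_j=t_j\,\partial/\partial t_j$ and $\gamma=(\partial_jz/z)_{1\le j\le r}$. Let $B$ be a positive definite quadratic form with rational coefficients. If $B(\gamma)\in\Q$, then $\partial_j\gamma=0$ for every $j$.
\end{lemma}

\begin{proof}
Put $c=B(\gamma)$, and write $B$ also for the symmetric matrix of the form. Let $\Psi(t,z)=0$ be the minimal equation of $z$. Embed $\kk$ in $\C$ and substitute $t_j=e^{\zeta_j}$. On a suitable polydisc, $z$ becomes a holomorphic function $e^{f(\zeta)}$ along which $\partial\Psi/\partial z\ne0$, and $\gamma$ becomes $\nabla f$.

Differentiating $B(\nabla f)=c$, we see that $\nabla f$ is constant along the integral curves of the vector field $B\nabla f$. Fix $\zeta$ and put $w=B\nabla f(\zeta)$. The integral curve through $\zeta$ is then the line $\zeta+sw$, and $f(\zeta+sw)=f(\zeta)+sc$.

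Hence $\Psi$ vanishes on the translate by $(e^\zeta,e^{f(\zeta)})$ of the group $\exp(\C(w,c))$, and so on the translate of its Zariski closure. That closure is a subtorus, whose Lie algebra is defined over $\Q$ and therefore contains $(\overline w,c)$. This vector must be tangent to the graph of $f$, which means that
$$\nabla f(\zeta)\cdot\overline w=c=\nabla f(\zeta)\cdot w.$$
Write $\nabla f(\zeta)=a+ib$ with $a,b$ real. Taking real parts gives $B(a)+B(b)=B(a)-B(b)$, so $b=0$. The holomorphic map $\nabla f$ is thus real valued, hence constant.
\end{proof}

\section{Diophantine tools}\label{S:tools}

\subsection{Vojta's inequality}
The absolute values $|\cdot|_v$ of a number field $L$ are normalized so as to extend the usual ones of $\Q$. For a function $f$ on the places of $L$, we put
$$\int f=\sum_v\frac{[L_v:\Q_v]}{[L:\Q]}f(v).$$
Thus $\int\log|z|_v=0$ and $\int\log^+|z|_v=\hgt(z)$ for $z\in L^\times$. Let $\tau_v=(\log p)/e_v$ if $v$ lies above $p$ with ramification index $e_v$, and let $\tau_v=0$ if $v$ is archimedean. Put $\delta(L)=(\log|\disc L|)/[L:\Q]$. The next result is the effective form of \cite[Conjecture 2.3]{Vo}.

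\begin{theorem}[{\cite[Theorem A]{OA}}]\label{vojta}
Let $\mathcal X$ be a smooth, projective, geometrically irreducible variety over a number field $k$. Let $D$ be a divisor with simple normal crossings, $A$ an ample line bundle, and $n\ge1$ an integer. Fix $\eta$, height functions, a model of $(\mathcal X,D)$, and a finite set $S_0$ of places containing the archimedean ones. From these data one can compute a constant $C$ and a proper closed subset $Z\supset D$ such that every algebraic point $P\notin Z$ with $[k(P):k]\le n$ satisfies, with $L=k(P)$,
$$\hgt_{K_{\mathcal X}+D}(P)\le\int\tau_v\one[v\nmid S_0,\ P\text{ meets $D$ at }v]+\delta(L)+\eta\hgt_A(P)+C.$$
\end{theorem}

The inequality remains true for any finite extension $L$ of $k(P)$, because the relative different has order at least $e-1$ at a prime of relative ramification index $e$.

\subsection{Descent on subvarieties}\label{SS:descent}
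Fix $d\ge3$. A \emph{datum} consists of an irreducible form $F$ of degree $d$ with an ordering of its roots, nonzero integers $x,y$, and a finite set $S$ of primes containing those which divide $N(F)$. We attach to it
$$T_i=yu_i/x,\quad P=(T_1,\dots,T_d),\quad L=\Q(P),\quad h=\hgt(T_1),\quad\sigma=\log N_S.$$
We also write $S$ for the set of places of $L$ which are archimedean or lie above $S$, and $S^c$ for its complement. The $T_i$ are distinct conjugates, different from $0$ and $1$. Their quotients are units at every place of $S^c$. The Galois field $L$ is unramified outside $S$, so the usual upper bound for the different gives
\begin{equation}\label{disc}
\delta(L)+\int_S\tau_v\le\sigma+\log d!.
\end{equation}
There are finitely many possibilities for the Galois group $G$ of $L$, viewed as a permutation group of the indices, and we fix one.

Let $V$ be a closed subvariety of $\mathbb A^d$, defined and irreducible over $\Q$, with function field $E$. Let $A$ and $B$ be real quantities attached to the data. We write $A\lesssim B$ if, for each $\eta$, one can compute a constant $C$ and a closed $\Q$-subset $V'\subsetneq V$ such that
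\begin{equation}\label{less}
A\le B+\eta h+C\sigma
\end{equation}
for all data with $P\in V\setminus V'$. We write $A\le B+o(h)$ if this holds with $C$ in place of $C\sigma$.

Suppose that such a relation is proved for every $V$. Starting from $\mathbb A^d$ and passing repeatedly to the components of $V'$, we reach the empty set after finitely many steps. This computes from $d$ and $\eta$ one constant $C$ which is valid for all data.

\emph{From now on $V$ is fixed.} We may suppose that $V$ is stable under $G$. Indeed, each $gP$ with $g\in G$ is a conjugate of $P$, so otherwise we can take $V'=\bigcap_g gV$. Thus $G$ acts on $E$. Finitely many given elements of $E^\times$ may always be assumed defined and nonzero at $P$, and we use the same letter for a function and for its value at $P$. The coordinate functions $T_i\in E$ may be assumed distinct and different from $0$ and $1$, since otherwise $V$ carries no datum.

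The constructions below use only linear algebra and elimination in $E$, relative algebraic closures, and resolution of singularities, all of which are algorithmic. Implied constants are computable and independent of the datum.

\subsection{Derivations and vanishing sums}
For a finite set $\mathcal Y\subset E^\times$, let $\sigma(\mathcal Y)$ be the integral of $\tau_v$ over the places of $S^c$ at which some element of $\mathcal Y$ is not a unit. Note that $\sigma(\{z\})\le2\hgt(z)$.

\begin{lemma}\label{deriv}
Let $E_1$ be a subfield of $E$, and let $\mathcal Y\subset\mathcal Z$ be finite subsets of $E_1^\times$. Suppose that $\mathcal Y$ contains a transcendence basis $t_1,\dots,t_s$ of $E_1/\Q$, and put $\partial_j=t_j\,\partial/\partial t_j$. Fix $m_0\ge1$. Then there is a function $\Theta\ge0$ on the places of $L$, with
$$\int\Theta\le\sigma+\sigma(\mathcal Y)+o(h),$$
such that for all $z\in\mathcal Z$, all $j$ and all operators $\Delta$ of order $m$ with $1\le m\le m_0$:

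\textup{(i)} $\log|\partial_jz/z|_v\le\Theta(v)+\tau_v\one[v\in S^c,\ |z|_v\ne1]$;

\textup{(ii)} $|\Delta z|_v\le e^{(2m-1)\Theta(v)}|z|_v$ if $v\in S$ or $z\in\mathcal Y$;

\textup{(iii)} $|\Delta z|_v\le e^{(2m-1)\Theta(v)}$ if $|z|_v\le1$.
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Let $\mathcal Z'$ consist of the elements of $\mathcal Z$ and their nonzero derivatives of order less than $m_0$. Let $\Sigma$ be the union of $S$ and of the places at which some element of $\mathcal Y$ is not a unit. Define
$$\Theta(v)=\max_{z\in\mathcal Z',\,j}\bigl(\log|\partial_jz/z|_v-\tau_v\one[v\notin\Sigma,\ |z|_v\ne1]\bigr).$$
The choice $z=t_j$ shows that $\Theta\ge0$, and (i) is clear.

For $v\in\Sigma$, iteration gives $|\Delta z|_v\le e^{m\Theta(v)}|z|_v$. Let $v\notin\Sigma$ and $z\in\mathcal Z'$. Both $\Theta(v)$ and $\log|z|_v$ belong to $\Z\tau_v$. Hence $|\partial_jz|_v\le e^{\Theta(v)}$ if $|z|_v\le1$, and $|\partial_jz|_v\le e^{2\Theta(v)}|z|_v$ if $\Theta(v)>0$. Induction on $m$ now gives (iii). This also completes (ii), since the elements of $\mathcal Y$ are units outside $\Sigma$.

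It remains to bound $\int\Theta$. Choose a smooth projective model $\mathcal X$ of $E_1$ over the algebraic closure of $\Q$ in $E_1$, on which each $z\in\mathcal Z'$ is a morphism to $\mathbb P^1$, and such that the union $D$ of all their zeros and poles has simple normal crossings. Let $D_z\le D$ be the union of the zeros and poles of $z,t_1,\dots,t_s$. Put
$$\omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_s}{t_s},\qquad\omega_{z,j}=\frac{\partial_jz}{z}\,\omega.$$
The form $\omega_{z,j}$ is obtained from $\omega$ by replacing $dt_j/t_j$ with $dz/z$, so it is a global section of $K_{\mathcal X}+D_z$.

Spread all these objects out over the complement of a finite set $S_0$ of places. Give $K_{\mathcal X}+D$ the norms defined by this model, and fixed norms at $S_0$. We evaluate them at the image of $P$ in $\mathcal X(L)$, still denoted by $P$. Then $\hgt_{K_{\mathcal X}+D}(P)=-\int\log\|\omega\|_v+O(1)$.

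Let $v\nmid S_0$. We have $\|\omega_{z,j}\|_v\le1$. Suppose moreover that $v\notin\Sigma$, that $|z|_v=1$ and that $P$ meets $D$ at $v$. Then $P$ meets $D-D_z$, and so $\|\omega_{z,j}\|_v\le e^{-\tau_v}$. In all cases we get
$$\Theta(v)+\log\|\omega\|_v+\tau_v\one[P\text{ meets $D$ at }v]\le\tau_v\one[v\in\Sigma].$$
Above $S_0$, the sum of the first two terms is bounded above. We integrate and apply Theorem \ref{vojta}, which gives
$$\int\Theta\le\delta(L)+\int_\Sigma\tau_v+\eta\hgt_A(P)+C$$
outside a computable proper closed subset of $V$. Projective coordinates on $\mathcal X$ are rational functions of the $T_i$, so $\hgt_A(P)=O(h+1)$. We conclude by \eqref{disc}.
\end{proof}

\begin{lemma}\label{unit}
Let $f_1,\dots,f_n\in E^\times$ have sum $0$, with no vanishing proper subsum. Put $\mathcal Y=\{f_k/f_1: 1\le k\le n\}$. Then
$$\hgt(f_1:\dots:f_n)\le(n-2)^2\bigl(\sigma+\sigma(\mathcal Y)\bigr)+o(h).$$
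\end{lemma}

\begin{proof}
We may take $f_1=1$. Apply Lemma \ref{deriv} to $E_1=\Q(\mathcal Y)$. The common kernel of the derivations is a number field $k$. Let $R$ be the space of those $c\in k^n$ for which $\sum c_lf_l=0$. Let $U_m\subset E_1^n$ be spanned by the vectors $(c_l\Delta f_l)_l$, where $c\in R$ and $\Delta$ has order at most $m$. These spaces are nonzero. They increase strictly until they reach a space $U$ which is stable under the derivations.

We claim that $U^\perp$ is the line spanned by $(1,\dots,1)$. By Lemma \ref{wronsk}(a), it suffices to consider $b\in U^\perp\cap k^n$. Coordinatewise multiplication by $b$ preserves $R$, and $(1,\dots,1)\in R$. So $R$ contains every polynomial in $b$, and in particular the indicator vector of each level set of $b$. As no proper subsum vanishes, the coordinates of $b$ are equal.

Thus $\dim U=n-1$, and we can choose $n-1$ independent generators whose orders are at most $0,1,\dots,n-2$ respectively. Take them as the rows of a matrix, and divide the $l$-th column by $f_l$. The kernel of the new matrix is spanned by $(f_1,\dots,f_n)$, which is therefore proportional to the vector of signed maximal minors. The entries are of the form $c_l\Delta f_l/f_l$. Since $1+3+\dots+(2n-5)=(n-2)^2$, Lemma \ref{deriv}(ii) bounds the height of the vector of minors by $(n-2)^2\int\Theta+O(1)$.
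\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}\label{S:proof}

We keep the conventions of \S\ref{SS:descent}. Put
$$\lambda_i(v)=\log^+\Bigl|\frac{T_i}{T_i-1}\Bigr|_v,\qquad
\lambda_i^*(v)=\lambda_i(v)-\tau_v\one[v\in S^c,\ \lambda_i(v)>0]\ge0.$$
At a finite place, $\lambda_i=\log^+|T_i-1|_v^{-1}$. We have $\int\lambda_i=h+O(1)$. By conjugation, the integrals of $\lambda_i$ and $\lambda_i^*$ over $S$ or over $S^c$ do not depend on $i$. Put also
$$n_0=\int_{S^c}\log^+|T_1|_v^{-1},\qquad n_\infty=\int_{S^c}\log^+|T_1|_v,\qquad q=\sigma(\{T_1\}).$$
Since $|T_i|_v=|y/x|_v$ on $S^c$, we have
\begin{equation}\label{counts}
n_0\le\log[y]_S,\quad n_\infty\le\log[x]_S,\quad q\le\min\{n_0+n_\infty,\ \log\rad(xy)\}.
\end{equation}
The first two are equalities when $x$ and $y$ are coprime. Moreover $n_0\le h$ and $n_\infty\le h$.

\step{First} We prove Theorem \ref{second}(c).

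Here $S$ is the set of prime factors of $N(F)F(x,y)$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, put $A_i=T_j(1-T_k)$ and $B_i=T_k(1-T_j)$. Then
$$A_1+A_2+A_3-B_1-B_2-B_3=0,\quad A_1A_2A_3=B_1B_2B_3,\quad T_1=\frac{B_2-A_3}{A_1-B_1}.$$
If $h_6$ is the projective height of the six terms, the last identity gives $h\le h_6+\log2$. The numbers $x-yu_i$ are units on $S^c$, hence so are the quotients of the six terms.

Each difference $A_i-B_j$ is a difference of two distinct $T$'s multiplied by $1$, by some $T_l$ or by some $1-T_l$, so it is nonzero. Split the sum of six terms into minimal vanishing subsums in $E$. A block of length $2$ consists of two $A$'s or of two $B$'s, so there cannot be three such blocks. We apply Lemma \ref{unit} to each block, omitting the terms $o(h)$, and we renumber the $A$'s and the $B$'s separately when convenient.

If there is one block, then $h_6\le16\sigma$.

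If the lengths are $4$ and $2$, we may suppose by symmetry that $A_1=-A_2$. The long block has height at most $4\sigma$. Since $(A_1/A_3)^2=-B_1B_2B_3/A_3^3$, we get $\hgt(A_1/A_3)\le6\sigma$ and $h_6\le10\sigma$.

If the lengths are $3$ and $3$, each block has height at most $\sigma$. When one block is $\{A_1,A_2,A_3\}$, the product identity gives $3\hgt(A_1/B_1)\le4\sigma$. When one block is $\{A_1,A_2,B_1\}$, it gives $A_1/B_2=(B_1/A_2)(B_3/A_3)$, of height at most $2\sigma$. In both cases $h_6\le4\sigma$.

Therefore $h\le16\sigma+o(h)$ for every $V$, and the descent gives (c).

\step{Second} We show that, for $i\ne j$,
\begin{equation}\label{sep}
\int\min\{\lambda_i^*,\lambda_j^*\}\lesssim0.
\end{equation}

Put $w=T_i/T_j$ and $s_l=1-1/T_l$. From $1-1/w=(s_i-s_j)/(1-s_j)$ we get $\min\{\lambda_i,\lambda_j\}\le\log^+|w/(w-1)|_v$, with an extra term $\log4$ at the archimedean places. If $w\in E$ is algebraic over $\Q$, the right side has a bounded integral. Otherwise we apply Lemma \ref{deriv}(i) with $E_1=\Q(w)$, $\mathcal Y=\{w\}$ and $z=w-1$. Here $\partial z/z=w/(w-1)$ and $\sigma(\mathcal Y)=0$, and \eqref{sep} follows.

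Consequently, for any set of indices, the sum and the maximum of the $\lambda_i^*$ differ by a nonnegative function whose integral is $\lesssim0$.

The next five steps establish two assertions. The first is
\begin{equation}\label{trunc}
\int\sum_i\lambda_i^*\lesssim2q.
\end{equation}
The second is that $V$ satisfies one of the following conditions.
\begin{itemize}
\item[(I)] $\int_S\max_i\lambda_i\lesssim n_0+n_\infty$.
\item[(II)] There are an index $i_0$ and functions $e_0,e_\infty\ge0$ on $S$, with $\int_Se_0\lesssim n_0$ and $\int_Se_\infty\lesssim n_\infty$, such that for $i\ne i_0$ and $v\in S$,
$$\lambda_i\le\min\{e_\infty+\log^+|T_{i_0}|_v,\ e_0+\log^+|T_{i_0}|_v^{-1}\}.$$
\end{itemize}
Both \eqref{trunc} and (I) are trivial if $h\lesssim0$. Let $\Gamma\subset E^\times$ be the group generated by the $T_i/T_j$. Its elements are units on $S^c$, and $E=\Q(\Gamma,T_1)$.

\step{Third} Suppose that $T_1$ is transcendental over $\Q(\Gamma)$.

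Take for $\mathcal Y$ a transcendence basis of $E$ made of $T_1$ and of elements of $\Gamma$. Then $\sigma(\mathcal Y)=q$. The derivation $\partial=T_1\,\partial/\partial T_1$ kills $\Q(\Gamma)$, so $\partial T_i=T_i$ for all $i$. Lemma \ref{deriv}(i), applied to $z=T_i-1$, gives $\lambda_i^*\le\Theta$. Hence $\int\max_i\lambda_i^*\lesssim q$, which implies \eqref{trunc} and (I).

In the next four steps, $E$ is algebraic over $\Q(\Gamma)$.

\step{Fourth} We construct a field of constants.

Call $z\in E$ \emph{small} if $\hgt(z)\lesssim0$. By the usual height inequalities, the small elements form a subfield which is algebraically closed in $E$. It is stable under $G$, since conjugate numbers have the same height. A nonzero small $z$ satisfies $\int\bigl|\log|z|_v\bigr|\lesssim0$ and $\sigma(\{z\})\lesssim0$.

We claim that there is a field $\kk$ of small elements, stable under $G$ and algebraically closed in $E$, with the following property: representatives $t_1,\dots,t_r\in\Gamma$ of a basis of the free abelian group $\Lambda=\Gamma/(\Gamma\cap\kk^\times)$ are algebraically independent over $\kk$.

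Start with the algebraic closure of $\Q$ in $E$. (At each stage $\Gamma\cap\kk^\times$ is computable, being the kernel of $z\mapsto dz/z\in\Omega_{E/\kk}$.) If the property fails, there is a relation $\sum_\nu c_\nu t^\nu=0$ with $c_\nu\in\kk^\times$ and no vanishing proper subsum. By Lemma \ref{unit}, some $t^{\nu-\nu'}$ with $\nu\ne\nu'$ is small. Adjoin it and its images under $G$ to $\kk$, and take the algebraic closure in $E$. The rank of $\Lambda$ drops, so the process stops, and the claim follows.

If $r=0$, then $E=\kk$ and $h\lesssim0$. Assume $r\ge1$. Let $\mathcal Y$ consist of $t_1,\dots,t_r$ and of a transcendence basis of $\kk$. We use Lemma \ref{deriv} with $E_1=E$ and with this $\mathcal Y$, so that $\int\Theta\lesssim0$ for every choice of $\mathcal Z$ and $m_0$. We keep only the derivations $\partial_1,\dots,\partial_r$ attached to $t_1,\dots,t_r$. Their common kernel is $\kk$.

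We shall need the following substitute for the subspace theorem. Let $f_1,\dots,f_n$ be elements of $E$, linearly independent over $\kk$, and let $\mathcal B$ be a finite nonempty set of bases of their $\kk$-span. Then
\begin{equation}\label{subspace}
\int_S\min_{b\in\mathcal B}\sum_{k=1}^n\log|b_k|_v+n\int_{S^c}\log\max_k|f_k|_v\gtrsim0.
\end{equation}
Indeed, take $W$ from Lemma \ref{wronsk}(b). For $b\in\mathcal B$, the quotient $W(f)/W(b)$ lies in $\kk^\times$. On $S$, Lemma \ref{deriv}(ii) gives $|W(b)|_v\le e^{O(\Theta)}\prod_k|b_k|_v$, up to a factor $n!$ at infinity. On $S^c$, choose $l$ with $|f_l|_v$ maximal. Then $W(f)=f_l^nW(f/f_l)$, and Lemma \ref{deriv}(iii) gives $|W(f)|_v\le e^{O(\Theta)}|f_l|_v^n$. The product formula for $W(f)$ yields \eqref{subspace}.

\step{Fifth} We prove \eqref{trunc}.

Put $\gamma_i=(\partial_jT_i/T_i)_j\in E^r$ and $\gamma=\frac1d\sum_i\gamma_i$. Write $\|\cdot\|_v$ for the maximum norm. Lemma \ref{deriv}(i), applied to $T_i$ and to $T_i-1$, gives
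\begin{equation}\label{gam}
\begin{aligned}
\log\|\gamma_i\|_v&\le\Theta+\tau_v\one[v\in S^c,\ |T_1|_v\ne1]&&\text{for all }v,\\
\log\|\gamma_i\|_v&\le\Theta-\lambda_i^*&&\text{if }\lambda_i(v)>0.
\end{aligned}
\end{equation}

Identify $\Lambda$ with $\Z^r$. The vector $b_i=\gamma_i-\gamma$ is $1/d$ times the class of $T_i^d/(T_1\cdots T_d)$ in $\Lambda$. So $b_i\in\Q^r$, and the linear action of $G$ on $\Q^r$ permutes the $b_i$ transitively. Choose a positive definite rational quadratic form $B$ which is invariant under $G$. Then $c=B(b_i)$ does not depend on $i$: the points $-b_i$ lie on one quadric. Hence the element $\Phi=B(\gamma)-c$ of $E$ satisfies
$$\Phi=B(\gamma_i)-2B(\gamma_i,b_i)\qquad\text{for every }i.$$
It follows that $|\Phi|_v\le C_v\|\gamma_i\|_v\max\{1,\|\gamma_i\|_v\}$, where $\int\log C_v=O(1)$. At each place, we use an index for which $\lambda_i^*$ is largest. By \eqref{gam},
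$$\log|\Phi|_v\le\log C_v+2\Theta+2\tau_v\one[v\in S^c,\ |T_1|_v\ne1]-\max_i\lambda_i^*.$$
If $\Phi\ne0$, the product formula and the second step give \eqref{trunc}.

If $\Phi=0$, we apply Lemma \ref{eikonal} to $z=T_1\cdots T_d$. It shows that $\gamma$, and hence $\gamma_1$, lies in $\kk^r$. If $\gamma_1=0$, then $T_1\in\kk$ and $h\lesssim0$. Otherwise $\gamma_1$ has a nonzero small coordinate, and \eqref{gam} gives $\int\lambda_1^*\lesssim0$. The same holds for every index by conjugation. So \eqref{trunc} is true in all cases.

\step{Sixth} We show that (I) holds if $T_1\notin\kk(t_1,\dots,t_r)$.

Let $\mathcal M$ be the set of monomials $t^\nu$ with $\nu\in[-n,n]^r\cap\Z^r$. Their product is $1$. The $2|\mathcal M|$ elements $t^\nu$ and $T_1t^\nu$ are linearly independent over $\kk$, and form a first basis of their span.

Write $T_1/T_i=c_it^{\nu_i}$ with $c_i\in\kk^\times$. For each $i$ we get another basis if we replace $T_1t^\nu$ by
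$$T_1t^\nu\,\frac{T_i-1}{T_i}=T_1t^\nu-c_it^{\nu+\nu_i}$$
whenever $t^{\nu+\nu_i}\in\mathcal M$. This affects $(1-O(1/n))|\mathcal M|$ elements. Apply \eqref{subspace} to these $d+1$ bases and divide by $|\mathcal M|$:
$$\int_S\log|T_1|_v-\bigl(1-O(1/n)\bigr)\int_S\max_i\lambda_i+2n_\infty\gtrsim0.$$
The first integral equals $n_0-n_\infty$, and the second is at most $dh+O(1)$. Choosing $n$ large in terms of $\eta$, we obtain (I).

\step{Seventh} We show that (I) or (II) holds if $T_1\in\kk(t_1,\dots,t_r)$.

Write $T_1=Q_0/Q_\infty$ with coprime $Q_0,Q_\infty\in\kk[t_1,\dots,t_r]$. We first check that
\begin{equation}\label{gcd}
\int_{S^c}\log\max\{|Q_0|_v,|Q_\infty|_v\}\gtrsim0.
\end{equation}
Let $I_n$ be the $\kk$-span of the polynomials $t^\nu Q_0$ and $t^\nu Q_\infty$ of degree at most $n$, where $\nu\in\Z_{\ge0}^r$, and choose a basis $f$ of $I_n$ among them. Let $p_0,p_\infty$ be the degrees of $Q_0,Q_\infty$. By coprimality, for large $n$,
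$$\dim I_n=\binom{n-p_0+r}r+\binom{n-p_\infty+r}r-\binom{n-p_0-p_\infty+r}r.$$
So $I_n$ has codimension $O(n^{r-2})$ in the space of polynomials of degree at most $n$.

For each total ordering of the monomials of degree at most $n$, take a basis of $I_n$ with distinct leading monomials. At $v\in S$, use an ordering by the size of $|t^\nu|_v$. Only $O(n^{r-2})$ monomials fail to be leading. Hence this basis satisfies
$$\sum_k\log|b_k|_v\le\sum_{\deg t^\nu\le n}\log|t^\nu|_v+O(n^{r-1})\sum_j\bigl|\log|t_j|_v\bigr|,$$
up to a term, coming from the coefficients, whose integral is $\lesssim0$. The first sum on the right has integral $0$ over $S$, and $\hgt(t_j)=O(h)$. By \eqref{subspace}, the left side of \eqref{gcd} is $\gtrsim-O(h/n)$. Choosing $n$ large proves \eqref{gcd}.

By the product formula, the left side of \eqref{gcd} is equal to $n_\infty-\int_S\log|Q_\infty|_v$ and also to $n_0-\int_S\log|Q_0|_v$. Therefore
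\begin{equation}\label{size}
\int_S\log|Q_0|_v\lesssim n_0,\qquad\int_S\log|Q_\infty|_v\lesssim n_\infty.
\end{equation}

Next, let $\theta=ct^\nu$ be a nonzero term of a Laurent polynomial $R$ over $\kk$. The derivation $\partial_j$ multiplies each term by its $j$-th exponent. By interpolation, $\theta$ is a rational linear combination of finitely many $\Delta R$. So Lemma \ref{deriv}(ii) gives
\begin{equation}\label{nocancel}
\int_S\log^+|\theta/R|_v\lesssim0.
\end{equation}

Let $\theta_0,\theta_\infty$ be the leading terms of $Q_0,Q_\infty$ for the lexicographic order on $\Z^r$, and put
$$e_0=\log^+|Q_0/\theta_0|_v,\qquad e_\infty=\log^+|Q_\infty/\theta_\infty|_v.$$
The integrals of $\log|\theta_0|_v$ and $\log|\theta_\infty|_v$ over $S$ are $\lesssim0$ in absolute value. So \eqref{size} and \eqref{nocancel} give $\int_Se_0\lesssim n_0$ and $\int_Se_\infty\lesssim n_\infty$.

Put $w_i=T_i/T_1$, which is a monomial with a coefficient in $\kk^\times$, and $R_i=w_iQ_0-Q_\infty$. Then
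$$\frac{T_i}{T_i-1}=\frac{w_iQ_0}{R_i}=1+\frac{Q_\infty}{R_i}.$$
If $w_i\theta_0\ne\theta_\infty$, the leading term of $R_i$ is a multiple of $w_i\theta_0$ or of $\theta_\infty$ by an element of $\kk^\times$. By \eqref{nocancel}, there is a function $s\ge0$ with $\int_Ss\lesssim0$ such that
$$\lambda_i\le\max\{e_0,e_\infty\}+s\qquad\text{on $S$, for all such }i.$$
If every index is of this kind, (I) follows. Otherwise, as the $w_i$ are distinct, there is exactly one index $i_0$ with $w_{i_0}\theta_0=\theta_\infty$. Then $Q_0/\theta_0=T_{i_0}Q_\infty/\theta_\infty$, so that
$$e_0\le e_\infty+\log^+|T_{i_0}|_v,\qquad e_\infty\le e_0+\log^+|T_{i_0}|_v^{-1}.$$
Thus (II) holds with the functions $e_0+s$ and $e_\infty+s$.

\step{Eighth} We prove Theorem \ref{second}(a) and (b).

In case (II), the second step gives
$$(d-1)\int_S\lambda_1\lesssim\int_S\max_{i\ne i_0}\lambda_i\lesssim n_\infty+\int_S\log^+|T_{i_0}|_v=h.$$
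Hence, for every $V$,
\begin{equation}\label{prox}
\int_S\sum_i\lambda_i\lesssim\max\Bigl\{n_0+n_\infty,\ \frac{dh}{d-1}\Bigr\}\le2h.
\end{equation}

Let $x,y$ be coprime. Then $dh=\log H$ and $\log[xy]_S=n_0+n_\infty\le2h$, which gives the first inequality in (a). On $S^c$ we have $\lambda_i=-\log|x-yu_i|_v$. Therefore
$$\int_S\sum_i\lambda_i=\log H-\log[F(x,y)]_S+O(1).$$
When $S$ is the set of prime factors of $N(F)$, we have in the same way
$$\int\sum_i\lambda_i^*=\log H-\log\mathcal R+O(1).$$
Now \eqref{prox}, \eqref{trunc} and the descent give the logarithms of (a) and (b), with the exponent $1$ on the right and with an error $\eta h+C\sigma$. In both cases the left side is at least $(d-2)h$. So, after decreasing $\eta$, the term $\eta h$ is absorbed by the exponent $1+\eta$.

\step{Ninth} End of the proof of Theorem \ref{main}.

Let $S$ be the set of prime factors of $N(F)$. We no longer assume $x,y$ coprime. Embed $L$ in $\C$, and put
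$$a=\log|x|,\qquad b=\log|y|,\qquad\Pi=|a_0|\prod_l\max\{|x|,|yu_l|\}.$$
Since $\Pi$ is the Mahler measure of $F(xX,yY)$, we have $\log\Pi\ge d\max\{a,b,h\}$. Let $c$ be the largest of the $d$ numbers $\log^+|T_l/(T_l-1)|$, attained at $l=l_1$. At each archimedean place, the values $\lambda_i$ are a permutation of these numbers, and these places have total weight $1$. By \eqref{sep}, the other $d-1$ numbers are $\lesssim0$. Hence
\begin{equation}\label{arch}
\log|F(x,y)|=\log\Pi-\sum_l\log\frac{\max\{1,|T_l|\}}{|T_l-1|}\gtrsim\log\Pi-c.
\end{equation}
By \eqref{prox} we have $c\lesssim2h$, so
\begin{equation}\label{xy}
\log|F(x,y)|\gtrsim(d-2)\max\{a,b,h\}.
\end{equation}
If no root is real, $c$ is attained at two indices. Then $c\lesssim0$, and we get $d$ in place of $d-2$.

It remains to bound $\mu(F)$, and we may assume $\mu(F)>1$. Then there are roots both inside and outside the unit circle. By \eqref{arch}, it suffices to prove
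\begin{equation}\label{goal}
c\lesssim\log\Pi-\log M(F)=\sum_lk_l,\qquad k_l=\log\frac{\max\{|x|,|yu_l|\}}{\max\{1,|u_l|\}}.
\end{equation}
We treat the case $a\le b$. The other case is obtained by exchanging $x$ with $y$ and each $u_l$ with $1/u_l$ in what follows. We have $k_l\ge a\ge0$ for all $l$, with
$$k_l=a+\log^+|T_l|\quad\text{if }|u_l|\le1,\qquad k_l=b\quad\text{if }|u_l|\ge1.$$
In particular $\sum k_l\ge a+b$. With \eqref{counts}, this settles case (I).

Suppose that (II) holds, and let $l\ne l_1$. The embeddings of $L$ in $\C$ which send $T_{i_0}$ to $T_l$ have total weight $1/d$. At each of them, $\lambda_i=c$ for some $i\ne i_0$. Integrating (II), we find for any set $J$ of indices other than $l_1$ that
$$|J|\,c\lesssim da+\sum_{l\in J}\log^+|T_l|,\qquad|J|\,c\lesssim db+\sum_{l\in J}\log^+|T_l|^{-1}.$$
If $|u_l|\le1$ for some $l\ne l_1$, the first inequality with $J=\{l\}$ gives \eqref{goal}. Otherwise $|T_l|>1$ and $k_l=b$ for all $l\ne l_1$. The second inequality then gives
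$$c\lesssim\frac{db}{d-1}\le(d-1)b\le\sum_lk_l.$$
This proves \eqref{goal}. We apply the descent, and absorb the term $\eta h$ by means of \eqref{xy}. Theorem \ref{main} follows.\qed

\section{Families of examples}\label{S:ex}

\subsection{The exponents in Theorem \ref{main}}
If $F(X,1)$ has a real root, its convergents $x/y$ satisfy $|F(x,y)|\ll|y|^{d-2}$. For any form, $|F(x,y)|\ll\max\{|x|,|y|\}^d$. So the exponents of $|x|$ and $|y|$ are optimal. The exponent of $\mu(F)$ is optimal in every infinite twisted family, since $|F_\varepsilon(1,1)|\le2^dM(F_\varepsilon)$.

A positive power of $N(F)$ is necessary. By Hilbert's irreducibility theorem, the form
$$X(X-Y)(X^{d-2}-nY^{d-2})+Y^d$$
is irreducible for infinitely many $n>0$. It takes the value $1$ at $(1,1)$, while $\mu(F)\gg n$ and $N(F)\ll n^{2d-2}$.

\subsection{Traces of Pisot units}
Let $K$ have a real embedding. Dirichlet's theorem provides units with $u_1\to\infty$ and $|u_i|\asymp u_1^{-1/(d-1)}$ for $i\ge2$, and these units generate $K$. Take $x=u_1+\dots+u_d$ and $y=1$. Then $H\asymp x^d$ and
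$$|F(x,y)|\ll x^{d-1-1/(d-1)}\asymp H^{(d-2)/(d-1)}.$$
So the second term of the minimum in Theorem \ref{second}(a) can be neither omitted nor improved.

\subsection{Extensions of real quadratic fields by critical values}

\begin{proposition}\label{crit}
Let $k\ge3$. There are an algebraic number $\alpha$, a real quadratic unit $\epsilon$ and an integer $d\ge6$ with the following property. For large $n$, the form attached to $\alpha\epsilon^n$ has degree $d$, and there are coprime integers $x,y$ for which
$$|x|\asymp\epsilon^{kn},\qquad|y|\asymp|x|^{1-2/k},\qquad H\asymp|x|^d,\qquad\mathcal R\ll|x|^{d-4+4/k}.$$
\end{proposition}

Here $N(F)$ is bounded and $\mathcal R\,|xy|^2\ll H$. So the exponent $2$ in Theorem \ref{second}(b) cannot be lowered, even for twists by the powers of one totally real unit, which is the setting of \cite{LW4}. Letting $k$ grow, we see that the number $4$ in the exponent $d-4$ cannot be replaced by a smaller absolute constant.

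\begin{proof}
Choose a squarefree $Q\in\Z[s]$ of degree $k-2$ with $Q(\pm2)\ne0$. For a polynomial $R$ of degree $k$, put $s=Z+Z^{-1}$ and
$$f(Z)=\frac{R(s)}{Z\,Q(s)},\qquad C(Z)=Z^{2k-2}\bigl((Z-Z^{-1})(R'Q-RQ')-RQ\bigr).$$
The polynomial $C$ is the numerator of the logarithmic derivative of $f$. It has degree $4k-4$ and a nonzero constant term, and it is linear in the coefficients of $R$. By the conditions on $Q$, the polynomials obtained for $R=1$ and for $R=s$ have no common nonzero root. So $C$ is irreducible as a polynomial in $Z$ and in the coefficients of $R$. By Hilbert's theorem, we can fix $R\in\Z[s]$ of degree $k$ such that $C$ is irreducible over $\Q$.

Let $z_0$ be a root of $C$. Its degree exceeds $2k$, so neither $R$ nor $Q$ vanishes at $z_0+z_0^{-1}$. In particular $R$ and $Q$ are coprime, because a common root would give a root of $C$. Put $\alpha=f(z_0)\ne0$ and $e=[\Q(\alpha):\Q]$. The polynomial
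$$\Psi(Z)=Z^k\bigl(R(s)-\alpha ZQ(s)\bigr)\in\Q(\alpha)[Z]$$
has degree $2k$ and a multiple root at $z_0$. It is therefore divisible by $\varphi^2$, where $\varphi$ is the minimal polynomial of $z_0$ over $\Q(\alpha)$, of degree $(4k-4)/e$. This forces $e\ge3$.

Let $\epsilon>1$ be a quadratic unit of norm $1$ outside $\Q(\alpha)$, and put $z=\epsilon^n$. For large $n$, the number $u=\alpha z$ has $d=2e$ distinct conjugates. Evaluate $R$ and $Q$ at the integer $z+z^{-1}$. The gcd $g$ of the two values is bounded, and we take $x=R(z+z^{-1})/g$ and $y=Q(z+z^{-1})/g$. Then $|x|\asymp z^k$ and $|y|\asymp z^{k-2}$. As $|yu_i|\ll z^{k-1}$, we have $H\asymp|x|^d$.

Finally $g(x-uy)=z^{-k}\Psi(z)$. Outside a fixed finite set, each prime ideal dividing $x-uy$ thus divides $(\Psi/\varphi)(z)$. This number has a bounded denominator. Of its conjugates, $e$ are bounded and $e$ are $O(z^{2k-\deg\varphi})$. Hence $\mathcal R\ll z^{kd-4k+4}$.
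\end{proof}

Here is an explicit example of the same kind. The polynomial $W^5+2W^4-3W-2$ is irreducible modulo $3$. Let $w_0$ be a root, and put
$$\alpha=\frac{w_0^4+1}{w_0^3+w_0^2},\quad z=\Bigl(\frac{3+\sqrt5}2\Bigr)^n,\quad x=z^4+z^{-4},\quad y=z+z^{-1}.$$
The integers $x,y$ are coprime when $3\nmid n$. The quartic $\Psi(W)=W^4+1-\alpha(W^3+W^2)$ has a double root at $w_0$. It cannot have five double roots, so $\alpha$ is irrational and has degree $5$. For large $n$, the number $\alpha z$ then has degree $d=10$. From $x-\alpha zy=z^{-4}\Psi(z^2)$ we get $\mathcal R\ll z^{30}\asymp x^{15/2}$, whereas $d-2=8$.

\end{document}
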